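\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Principal minors and the Schur product theorem]{Principal minors and optimal lower bounds for the Schur product theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sharpening a result of Vyb\'iral [\textit{Adv.\ Math.}\ 2020], Khare [\textit{Proc.\ Amer.\ Math.\ Soc.}\ 2021] showed that $AA^*\circ BB^*\geq \frac1r d_Zd_Z^*$, where $d_Z$ is the diagonal of $Z=AB^T$ and $r=\min(\rk A,\rk B)$. This bound and its later extensions deteriorate when both ranks are large, and vanish when both are infinite.

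We remove the rank condition. For all $A,B$ and every $r$, the inequality holds after moving the entries of $d_Z$ by an amount controlled by the principal minors of $Z$ of order greater than $r$. The principal minors of the single order $r+1$ already give the dimension-free coefficient $1/r^2$. Both coefficients are optimal, and both bounds hold for operators of infinite rank. We also characterize all lower bounds that depend only on $Z$, and find the greatest positive semidefinite one for generic singular $Z$. Finally, we treat any number of factors contracted along a hypergraph, and show that the admissible exponents of the ranks are exactly its fractional covers.
\end{abstract}
\maketitle

\section{Introduction and main result}

\subsection{Rank-one lower bounds for Schur products}

For Hermitian matrices, write $M\geq N$ if $M-N$ is positive semidefinite. Schur's theorem \cite{Schur} says that the entrywise product $M\circ N$ of two positive semidefinite matrices satisfies $M\circ N\geq0$. We are concerned with what can replace the zero on the right. The following \textbf{notation} is used throughout.
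\begin{itemize}
\item $\one\in\C^n$ is the all-ones vector and $E_n:=\one\one^T$. For $u\in\C^n$, $D_u$ is the diagonal matrix with diagonal $u$, and $\sigma_k(u)$ is the $k$th elementary symmetric polynomial in the entries of $u$.
\item For $Z\in\C^{n\times n}$, $d_Z$ is the vector of diagonal entries, $\lambda(Z)$ is the vector of eigenvalues (with multiplicity), and $Z_S$ is the principal submatrix indexed by $S$. The Frobenius norm is $\|\cdot\|_F$.
\item The sizes of the principal minors of $Z$ are measured by
\[
\delta_k(Z):=\max_{|S|=k}|\det Z_S|^{1/k},\qquad \Delta_r(Z):=\max_{k>r}\delta_k(Z),
\]
with $\delta_k(Z):=0$ for $k>n$. The \textit{principal rank} $\rho(Z)$ is the largest order of a nonzero principal minor (or $0$ if there is none).
\end{itemize}

In proving a conjecture of Novak \cite{N} on numerical integration, Vyb\'iral \cite{V} showed that $M\circ\overline M\geq\frac1n d_Md_M^*$ for all $n\times n$ matrices $M\geq0$. Khare extended and sharpened this, answering a question from \cite{HKNV}.

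\begin{theorem}[\cite{K}]\label{TK}
For nonzero $A,B\in\C^{n\times a}$ and $Z=AB^T$,
\[
AA^*\circ BB^*\geq\frac{1}{\min(\rk A,\rk B)}\,d_Zd_Z^*.
\]
\end{theorem}

Guillot, Mashreghi and Vishwakarma \cite{GMV} carried Theorem~\ref{TK} over to a large class of bilinear products, and Evert, Jury and McCullough \cite{EJM} gave a proof by complete positivity. For the Schur product, the coefficient in their theorems is that of Theorem~\ref{TK}. Bounds of a different kind, on the least eigenvalue of $M\circ N$, appear in \cite{HLXY,LY}.

\subsection{The main result}

Theorem~\ref{TK} leaves three questions open. First, an arbitrarily small perturbation can raise both ranks to $n$. Is there a bound that survives this, and that is nonzero for factors of infinite rank? Second, what is the best lower bound, of any rank, that depends only on $Z$? Third, what happens for more than two factors?

The contributions of this note are as follows.
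\begin{itemize}
\item Theorem~\ref{TA} gives two lower bounds with optimal coefficients and no hypothesis on $A,B$. It contains Theorem~\ref{TK}, and it passes to Hilbert spaces (Section~\ref{Shilbert}).
\item Theorem~\ref{TB} answers the second question by a spectral criterion for every $Z$, and in closed form for generic singular $Z$.
\item Theorem~\ref{TC} answers the third question, with the exact range of exponents.
\end{itemize}

\begin{utheorem}\label{TA}
Let $n,a,r\geq1$, let $A,B\in\C^{n\times a}$ be arbitrary, and put $Z=AB^T$.
\begin{enumerate}
\item There is $w\in\C^n$ such that
\[
\|w-d_Z\|_\infty\leq13\,\Delta_r(Z)\qquad\text{and}\qquad AA^*\circ BB^*\geq\frac1r\,ww^*.
\]
\item If $r<n$, there is $w\in\C^n$ such that
\[
\|w-d_Z\|_\infty\leq\delta_{r+1}(Z)\qquad\text{and}\qquad AA^*\circ BB^*\geq\gamma_{n,r}\,ww^*,
\]
where $\displaystyle\gamma_{n,r}:=\frac{n+r^2-1}{nr^2}\geq\frac1{r^2}$.
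\end{enumerate}
For all $r<n$ the coefficients $1/r$ and $\gamma_{n,r}$ are best possible, even among real matrices for which the error term is zero. In neither part can the error be lowered, uniformly in $n$, to $c\,\Delta_r(Z)$ or $c\,\delta_{r+1}(Z)$ with $c<1$.
\end{utheorem}

The number $13$ is the one constant here that we have not optimized, and we do not know if it can be replaced by $1$. When the error terms vanish, we obtain:

\begin{cor}\label{Cexact}
Let $Z=AB^T$ be as above.
\begin{enumerate}
\item If $\rho(Z)\geq1$, then $AA^*\circ BB^*\geq\frac{1}{\rho(Z)}d_Zd_Z^*$.
\item If $r<n$ and the principal minors of $Z$ of the single order $r+1$ vanish, then $AA^*\circ BB^*\geq\gamma_{n,r}\,d_Zd_Z^*\geq\frac1{r^2}d_Zd_Z^*$.
\end{enumerate}
\end{cor}

\begin{remark}[Comparison with earlier results]
Since $\rho(Z)\leq\rk Z\leq\min(\rk A,\rk B)$, part (1) of the corollary implies Theorem~\ref{TK}. The gain can be of order $n$. Let $n=2m$ and
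\[
Z=\begin{pmatrix}E_m&X\\0&E_m\end{pmatrix},\qquad X\in\C^{m\times m}\text{ invertible}.
\]
Then $\rho(Z)=2$, so every factorization of $Z$ satisfies $AA^*\circ BB^*\geq\frac12E_n$, whereas Theorem~\ref{TK} gives at best $\frac2nE_n$. Part (2) applies even to nonsingular matrices, such as $(r+1)\Id_n-E_n$ for $n>r+1$, where Theorem~\ref{TK} gives the coefficient $1/n$. Finally, unlike the ranks, the error terms in Theorem~\ref{TA} are continuous in $A,B$. They are at most a constant times the geometric mean of the $r+1$ largest singular values of $Z$.
\end{remark}

The proof begins with the trace identity used in \cite{K}. We then pass from singular values to eigenvalues, which turns the problem into one about zeros of polynomials.

\begin{lemma}\label{Lkey}
For $Z=AB^T$ and $u\in\C^n$,
\begin{equation}\label{Ekey}
u^T(AA^*\circ BB^*)\overline u=\|B^TD_uA\|_F^2\geq\|\lambda(D_uZ)\|_2^2.
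\end{equation}
For fixed $Z$ and $u$, the right side is the infimum of the left side over all factorizations of $Z$. Moreover, for $1\leq k\leq n$,
\begin{equation}\label{Ephi}
\phi_k^Z(u):=\sigma_k(\lambda(D_uZ))=\sum_{|S|=k}\det Z_S\prod_{i\in S}u_i .
\end{equation}
\end{lemma}

\begin{proof}
The equality in \eqref{Ekey} follows on expanding both sides. The matrices $B^TD_uA$ and $D_uZ$ have the same nonzero eigenvalues, and $\|T\|_F\geq\|\lambda(T)\|_2$ for every square $T$, by unitary triangularization. This gives the inequality.

For invertible $G$, take $A=G$ and $B^T=G^{-1}Z$, so that $B^TD_uA=G^{-1}ZD_uG$. We can choose $G$ to make this matrix triangular, and then rescale the columns of $G$ to make its off-diagonal entries arbitrarily small. This proves the claim about the infimum. Finally, $\sigma_k(\lambda(T))$ is the sum of the principal minors of $T$ of order $k$, which gives \eqref{Ephi}.
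\end{proof}

We use two published facts about polynomials.
\begin{itemize}
\item \textit{Schoenberg's inequality}, proved by Pereira \cite{P} and Malamud \cite{Mal}. If a complex polynomial has zeros $z_1,\dots,z_N$ with mean $m$, then its critical points $\zeta_j$, which have the same mean, satisfy
\[
\sum_{j=1}^{N-1}|\zeta_j-m|^2\leq\frac{N-2}{N}\sum_{j=1}^N|z_j-m|^2.
\]
\item \textit{P\'olya's theorem} \cite{AZ}. If $Q$ is monic of degree $r\geq1$ with real zeros, and $h>0$, then $\{t\in\R:|Q(t)|\leq2h^r\}$ has measure at most $4h$.
\end{itemize}

\begin{lemma}\label{Ltail}
Let $\lambda\in\C^n$, $r\geq1$ and $\varepsilon\geq0$. If $|\sigma_k(\lambda)|\leq\varepsilon^k/k!$ for all $k>r$, then $|\sigma_1(\lambda)|\leq\sqrt r\,\|\lambda\|_2+13\,\varepsilon$.
\end{lemma}

\begin{proof}
The case $n\leq r$ is the Cauchy--Schwarz inequality, so let $n>r$. By a limiting argument we may assume $\varepsilon>0$. Order the entries so that $|\lambda_1|\geq\dots\geq|\lambda_n|$, and write
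\[
z^{r-n}\prod_{i=1}^n(z-\lambda_i)=P(z)+H(z),\qquad P(z):=\sum_{k=0}^r(-1)^k\sigma_k(\lambda)z^{r-k}=\prod_{j=1}^r(z-\mu_j).
\]
Then $\sigma_1(\lambda)=\sum_j\mu_j$. Put $\eta=\varepsilon/(r+1)$. From $m!\geq e(m/e)^m$ we get, for $k>r$,
\[
k!\geq(r+1)!\,(r+1)^{k-r-1}\geq e^{-r}(r+1)^k .
\]
Thus $|\sigma_k(\lambda)|\leq e^r\eta^k$ for $k>r$, and so
\[
|H(z)|\leq\sum_{k>r}e^r\eta^k|z|^{r-k}\leq(e\eta)^r\qquad\text{for }|z|\geq2\eta.
\]
By P\'olya's theorem, the set
\[
\mathcal E:=[0,2\eta]\cup\Big\{t\geq0:\prod_{j=1}^r\big|t-|\mu_j|\big|\leq(e\eta)^r\Big\}
\]
has measure at most $(4e+2)\eta$. If $t>0$ lies outside $\mathcal E$, then $|P|>|H|$ on the circle $|z|=t$. Apply Rouch\'e's theorem to $z^{n-r}P(z)$ and $\prod_i(z-\lambda_i)$. Both have degree $n$, so
\[
\#\{j:|\mu_j|>t\}=\#\{i:|\lambda_i|>t\}.
\]
The left side is at most $r$ for every $t$. Integrating over $t$ gives
\[
\sum_{j=1}^r|\mu_j|\leq\int_0^\infty\min\big(r,\#\{i:|\lambda_i|>t\}\big)\,dt+r(4e+2)\eta\leq\sum_{i=1}^r|\lambda_i|+13\,\varepsilon .
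\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{lemma}\label{Lsingle}
Let $\lambda\in\C^n$, $1\leq r<n$, $k=r+1$ and $\varepsilon\geq0$. If $|\sigma_k(\lambda)|\leq\binom nk(\varepsilon/n)^k$, then $|\sigma_1(\lambda)|\leq\gamma_{n,r}^{-1/2}\|\lambda\|_2+\varepsilon$.
\end{lemma}

\begin{proof}
Let $m=\sigma_1(\lambda)/n$, and let $\omega_1,\dots,\omega_k$ be the zeros of the $(n-k)$th derivative of $\prod_i(z-\lambda_i)$. Their mean is $m$ and their product is $\sigma_k(\lambda)/\binom nk$, so we may assume $|\omega_1|\leq\varepsilon/n$. Applying Schoenberg's inequality $n-k$ times,
\[
\sum_{j=1}^k|\omega_j-m|^2\leq\frac{k(k-1)}{n(n-1)}\Big(\|\lambda\|_2^2-\frac{|\sigma_1(\lambda)|^2}{n}\Big).
\]
Since the $\omega_j-m$ sum to zero, the Cauchy--Schwarz inequality gives the Laguerre--Samuelson bound $|\omega_1-m|^2\leq\frac{k-1}k\sum_j|\omega_j-m|^2$.

We may assume that $y:=|\sigma_1(\lambda)|-\varepsilon$ is positive. Then $y\leq n|\omega_1-m|$ and $y\leq|\sigma_1(\lambda)|$, whence
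\[
y^2\leq\frac{nr^2}{n-1}\Big(\|\lambda\|_2^2-\frac{y^2}n\Big).
\]
This rearranges to $\gamma_{n,r}y^2\leq\|\lambda\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
Fix $u\in\C^n$ and let $\lambda=\lambda(D_uZ)$. Then $\sigma_1(\lambda)=u^Td_Z$. By \eqref{Ephi} and Maclaurin's inequality,
\[
|\sigma_k(\lambda)|\leq\binom nk\Big(\frac{\delta_k(Z)\|u\|_1}{n}\Big)^k\leq\frac{(\delta_k(Z)\|u\|_1)^k}{k!}.
\]
Let $(\gamma,\delta)$ be $(1/r,\,13\Delta_r(Z))$ in part (1), and $(\gamma_{n,r},\,\delta_{r+1}(Z))$ in part (2). By \eqref{Ekey} and Lemma~\ref{Ltail} or Lemma~\ref{Lsingle} respectively,
\[
|u^Td_Z|\leq\gamma^{-1/2}\|B^TD_uA\|_F+\delta\|u\|_1\qquad\text{for all }u\in\C^n.
\]
On $\C^n\oplus\C^n$, consider the seminorm $(u,v)\mapsto\gamma^{-1/2}\|B^TD_uA\|_F+\delta\|v\|_1$. It dominates the functional $(u,u)\mapsto u^Td_Z$ on the diagonal. By the Hahn--Banach theorem, this functional has a dominated extension $(u,v)\mapsto u^Tw+v^Tw'$. Then $w+w'=d_Z$. Taking $u=0$ gives $\|w'\|_\infty\leq\delta$. Taking $v=0$ gives $\gamma|u^Tw|^2\leq\|B^TD_uA\|_F^2$ for all $u$, which by \eqref{Ekey} says that $AA^*\circ BB^*\geq\gamma ww^*$.

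We turn to optimality. In (1), take $A=B=\Id_r\oplus\,0$. Then $\Delta_r(Z)=0$, so $w=d_Z$, and testing on $\one$ shows that the coefficient is at most $1/r$.

In (2), take $A=\Id_n$ and $B=Z=(r+1)\Id_n-E_n$. The principal minors of $Z$ of order $j$ equal $(r+1)^{j-1}(r+1-j)$. Hence $\delta_{r+1}(Z)=0$ and $w=d_Z=r\one$. Also $AA^*\circ BB^*=(n+r^2-1)\Id_n$, and testing on $\one$ shows that the coefficient is at most $\gamma_{n,r}$.

Lastly, if $A=B=\Id_n$ and $n>r$, then $\delta_{r+1}(Z)=\Delta_r(Z)=1$. Either lower bound forces $\|w\|_2\leq r$, and hence $\|w-d_Z\|_\infty\geq1-r/\sqrt n$.
\end{proof}

The matrix $(r+1)\Id_n-E_n$ is also extremal for related questions on real spectra; see \cite{BDSS}.

\subsection{The greatest lower bound for a given $AB^T$}

Call a Hermitian matrix $L$ a \textit{lower bound for $Z$} if $L\leq AA^*\circ BB^*$ for all complex factorizations $Z=AB^T$. If $d_Z\neq0$, let $c(Z)$ be the largest $c$ for which $c\,d_Zd_Z^*$ is a lower bound for $Z$.

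A \textit{circuit} of $Z$ is a minimal set $C$ with $\det Z_C=0$. Let $\Gamma(Z)$ be the graph on $\{i:z_{ii}\neq0\}$ in which two indices are adjacent if they lie in a common circuit.

\begin{utheorem}\label{TB}
Let $Z\in\C^{n\times n}$ with $d_Z\neq0$, and put $\rho=\rho(Z)$.
\begin{enumerate}
\item $L$ is a lower bound for $Z$ if and only if $u^TL\overline u\leq\|\lambda(D_uZ)\|_2^2$ for all $u\in\C^n$. In particular,
\[
c(Z)=\inf\{\|\lambda(D_uZ)\|_2^2:u^Td_Z=1\}.
\]
\item If there are sets $S_1\subset\dots\subset S_\rho$ with $|S_j|=j$ and $\det Z_{S_j}\neq0$, then $c(Z)=1/\rho$. This applies to every nonzero $Z\geq0$.
\item The rank of a positive semidefinite lower bound for $Z$ is at most the number of components of $\Gamma(Z)$. If $\Gamma(Z)$ is connected, then $c(Z)d_Zd_Z^*$ is the greatest positive semidefinite lower bound.
\item $Z$ has a positive definite lower bound if and only if all its principal minors are nonzero.
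\end{enumerate}
\end{utheorem}

For $Z=\Id_n$, part (1) recovers Fiedler's inequality $M\circ(M^{-1})^T\geq\Id_n$ \cite{F}. Parts (2) and (4) are close to the work of Ballantine \cite{Bal} and Friedland \cite{Fr} on the spectra of the matrices $D_uZ$. The next consequence shows that both bounds in Corollary~\ref{Cexact} can be optimal among positive semidefinite bounds of all ranks.

\begin{cor}
Let $1\leq r<n$.
\begin{enumerate}
\item If $\rk Z=r$ and all principal minors of $Z$ of order at most $r$ are nonzero, then the greatest positive semidefinite lower bound for $Z$ is $\frac1rd_Zd_Z^*$.
\item For $Z=(r+1)\Id_n-E_n$, it is $\gamma_{n,r}d_Zd_Z^*$.
\end{enumerate}
\end{cor}

Indeed, in both cases the circuits are the sets of size $r+1$, so $\Gamma(Z)$ is complete. The value of $c(Z)$ comes from Theorem~\ref{TB}(2) in the first case, and from the proof of Theorem~\ref{TA} in the second. Note that $c(3\Id_4-E_4)=7/16$. So no integer-valued notion of rank gives $1/c(Z)$ for every $Z$.

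For the proof of Theorem~\ref{TB}, given an $m\times m$ matrix $Z$ and $\ell\in\C^m$, define the following polynomials in $u$. The determinants are listed by rows.
\[
J_Z:=\det(\nabla\phi_1^Z,\dots,\nabla\phi_m^Z),\qquad J_{Z,\ell}:=\det(\nabla\phi_1^Z,\dots,\nabla\phi_{m-1}^Z,\ell).
\]

\begin{lemma}\label{Ljac}
\begin{enumerate}
\item If the leading principal minors of $Z$ are nonzero, then $J_Z\not\equiv0$.
\item If $m\geq2$, the principal minors of $Z$ of order less than $m$ are nonzero, and $J_{Z,\ell}\equiv0$, then $\ell\in\C\,d_Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m\geq2$, let $Z'$ be the Schur complement of $z_{11}$ in $Z$, and write $u=(u_1,u')$. Since $\det Z_{\{1\}\cup S}=z_{11}\det Z'_S$, we have
\[
\phi_k^Z(u)=u_1z_{11}\phi_{k-1}^{Z'}(u')+\phi_k^Z(0,u').
\]
Thus $\nabla\phi_1^Z=d_Z$, while $u_1^{-1}\nabla\phi_k^Z\to(0,\,z_{11}\nabla\phi_{k-1}^{Z'}(u'))$ as $u_1\to\infty$ for $k\geq2$. Put $\ell'=(\ell_j-\ell_1z_{jj}/z_{11})_{j\geq2}$, so that $\ell-(\ell_1/z_{11})d_Z=(0,\ell')$. Then, as $u_1\to\infty$,
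\[
u_1^{-(m-1)}J_Z(u)\to z_{11}^mJ_{Z'}(u'),\qquad u_1^{-(m-2)}J_{Z,\ell}(u)\to z_{11}^{m-1}J_{Z',\ell'}(u').
\]
The first limit proves (1) by induction, as $J_Z=z_{11}$ for $m=1$.

Part (2) is clear for $m=2$, where $J_{Z,\ell}=\det(d_Z,\ell)$. Let $m\geq3$. By the second limit and induction, $\ell'$ is a multiple of $d_{Z'}$. The same holds with any index $i$ as the pivot. So there are scalars $c_i$ with
\[
z_{ii}\ell_j-z_{jj}\ell_i=c_i\det Z_{\{i,j\}}\qquad(j\neq i).
\]
The left side is antisymmetric in $i,j$, and the minor is symmetric and nonzero. Hence $c_i=-c_j$ for all $i\neq j$. As $m\geq3$, every $c_i$ is zero, so $\ell\in\C\,d_Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
Part (1) is Lemma~\ref{Lkey}. Below we use that if $u$ is supported on $S$, then the nonzero eigenvalues of $D_uZ$ are those of its principal submatrix on $S$. We also use Chevalley's theorem: the image of a complex affine variety under a polynomial map is constructible.

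(2) Corollary~\ref{Cexact} gives $c(Z)\geq1/\rho$. For $u$ supported on $S_\rho$, the map $u\mapsto(\phi_1^Z(u),\dots,\phi_\rho^Z(u))$ from $\C^\rho$ to itself has nonzero Jacobian, by Lemma~\ref{Ljac}(1). Its image is constructible and has an interior point, so it is dense. Hence $\lambda(D_uZ)$ can be made arbitrarily close to the vector with $\rho$ ones and $n-\rho$ zeros. By (1), $c(Z)\leq\rho/\rho^2$. If $Z\geq0$, then a positive definite principal submatrix of order $\rho$ supplies the sets $S_j$.

(3) Write the lower bound as a sum of matrices $\ell\ell^*$. By (1), each such $\ell$ satisfies
\begin{equation}\label{Ebounded}
|u^T\ell|\leq\|\lambda(D_uZ)\|_2\qquad(u\in\C^n).
\end{equation}
If $z_{ii}=0$, then taking $u$ supported on $\{i\}$ gives $\ell_i=0$.

Now let $C$ be a circuit of size $m\geq2$, and restrict $Z$, $\ell$ and $u$ to $C$. Since $\phi_m^Z\equiv0$, the spectrum of $D_uZ$ is determined by $\phi(u):=(\phi_1^Z(u),\dots,\phi_{m-1}^Z(u))$. By \eqref{Ebounded}, the function $u^T\ell$ is bounded on each fibre of $\phi$. A bounded constructible subset of $\C$ is finite, so $u^T\ell$ takes finitely many values on each fibre. Therefore $u\mapsto(\phi(u),u^T\ell)$ is nowhere locally invertible, which forces $J_{Z,\ell}\equiv0$. By Lemma~\ref{Ljac}(2), $\ell_i/z_{ii}$ is constant on $C$.

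Thus every $\ell$ lies in the span of the restrictions of $d_Z$ to the components of $\Gamma(Z)$. This bounds the rank. If there is one component, the lower bound equals $c\,d_Zd_Z^*$ for some $c$, and $c\leq c(Z)$.

(4) If there is a circuit, then $\Gamma(Z)$ has fewer than $n$ components, and (3) applies. Otherwise, for $u\neq0$ with support $S$, \eqref{Ephi} gives $\phi^Z_{|S|}(u)\neq0$. So the continuous function $\|\lambda(D_uZ)\|_2^2$ has a positive minimum $\varepsilon$ on the unit sphere. By homogeneity and (1), $\varepsilon\Id_n$ is a lower bound.
\end{proof}

\subsection{Several factors}

In $AB^T$, two factors share one summation index. We now allow $k$ factors and summation indices $x_1,\dots,x_m$, where $x_j$ ranges over $\{1,\dots,a_j\}$ and is shared by a set $V_j\subset\{1,\dots,k\}$ of factors, with $|V_j|\geq2$. Write $x^v=(x_j)_{j:\,v\in V_j}$. Let $A_v$ be a complex matrix with $n$ rows, whose columns are labelled by the values of $x^v$. Define
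\[
Z(i_1,\dots,i_k):=\sum_x\prod_{v=1}^kA_v(i_v,x^v),\qquad d_Z:=(Z(i,\dots,i))_{i=1}^n.
\]
Let $r_v$ be the rank of the $v$th flattening of $Z$, that is, of $Z$ viewed as an $n\times n^{k-1}$ matrix with row index $i_v$. Clearly $r_v\leq\rk A_v$. A vector $\theta\in[0,\infty)^k$ is a \textit{fractional cover} if $\sum_{v\in V_j}\theta_v\geq1$ for every $j$.

\begin{utheorem}\label{TC}
If $Z\neq0$ and $\theta$ is a fractional cover, then
\[
A_1A_1^*\circ\dots\circ A_kA_k^*\geq\frac{1}{r_1^{\theta_1}\cdots r_k^{\theta_k}}\,d_Zd_Z^*.
\]
If $\theta\in[0,\infty)^k$ is not a fractional cover, then the inequality fails for some $n$, $a_j$ and $A_v$, even after multiplying the right side by any fixed positive constant.
\end{utheorem}

\begin{example}
When the $V_j$ are disjoint pairs, this gives the bound for products of pairs in \cite[Section 1.3]{K}. Odd cycles produce fractional exponents. For instance, let $F_i,G_i,H_i$ $(1\leq i\leq n)$ be three nonzero families of $a\times a$ matrices, with Gram matrices $M_1=(\tr F_iF_j^*)$, $M_2=(\tr G_iG_j^*)$ and $M_3=(\tr H_iH_j^*)$. With $t_i=\tr(F_iG_iH_i)$,
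\[
M_1\circ M_2\circ M_3\geq\frac{tt^*}{\sqrt{\rk M_1\,\rk M_2\,\rk M_3}}.
\]
This coefficient is attained. Take $n=a^3$, and let $(F_i,G_i,H_i)$ run over the triples of matrix units with $\tr(F_iG_iH_i)=1$. Then the left side is $\Id_n$, $t=\one$, and each rank is $a^2$.
\end{example}

We recall Finner's inequality \cite{Fin} for counting measure, which underlies the fractional cover bound in \cite{AGM}. If $\theta\in[0,1]^k$ and $\sum_{v\in V_j}\theta_v\geq1$ for all $j$, then for functions $f_v\geq0$,
\begin{equation}\label{Efinner}
\sum_x\prod_vf_v(x^v)\leq\prod_v\|f_v\|_{1/\theta_v}.
\end{equation}
This follows by applying H\"older's inequality to one index at a time. We need a version for the Schatten norms $\|\cdot\|_{S_p}$. Quantum forms of Finner's inequality, normalized by states, appear in \cite{R,Luo}; the case $\theta=(1,\dots,1)$ below, for positive matrices, is essentially \cite[Lemma 1]{Sun}.

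\begin{prop}\label{Pfinner}
Let $X_v$ be a square matrix indexed by the values of $x^v$. For every fractional cover $\theta\in[0,1]^k$,
\[
\Phi(X_1,\dots,X_k):=\sum_{x,y}\prod_vX_v(x^v,y^v)\quad\text{satisfies}\quad|\Phi|\leq\prod_v\|X_v\|_{S_{1/\theta_v}}.
\]
\end{prop}

\begin{proof}
We use that the Schatten classes form a complex interpolation scale, together with multilinear interpolation \cite[Theorem 4.4.1]{BL}. Thus the set of $\theta\in[0,1]^k$ for which the inequality holds is convex. It is also closed under increasing coordinates, since $\|X\|_{S_p}$ decreases in $p$.

Let $H=\{v:\theta_v>1/2\}$. We induct on $m+|H|$. If $m=0$, the $X_v$ are scalars and equality holds. Let $m\geq1$.

\smallskip
\textit{Case 1: some $V_j$ is disjoint from $H$.} For $v\in V_j$, let $X_v^{st}$ be the block of $X_v$ with $x_j=s$ and $y_j=t$. For $p\geq2$, the $\ell^p$ norm of the array $(\|X_v^{st}\|_{S_p})_{s,t}$ is at most $\|X_v\|_{S_p}$. Indeed, this is clear for $p=2,\infty$ and follows in between by interpolation (see also \cite{BK}). Fixing $(x_j,y_j)=(s,t)$ and applying the induction hypothesis,
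\[
|\Phi|\leq\prod_{v\notin V_j}\|X_v\|_{S_{1/\theta_v}}\sum_{s,t}\prod_{v\in V_j}\|X_v^{st}\|_{S_{1/\theta_v}}.
\]
Since $\sum_{v\in V_j}\theta_v\geq1$, and $1/\theta_v\geq2$ for $v\in V_j$, H\"older's inequality and the block estimate complete this case.

\smallskip
\textit{Case 2: every $V_j$ meets $H$.} We first prove the inequality for the indicator vector $\chi_H$ in place of $\theta$. By the singular value decomposition, it suffices to show $|\Phi|\leq1$ when $X_v=\xi_v\eta_v^*$ with unit vectors $\xi_v,\eta_v$ for $v\in H$, and $X_v$ is a contraction for $v\notin H$. Let $b_{x^v}$ denote the standard basis vectors. Then
\[
\Phi=\alpha_\xi^T\Big(\bigotimes_{v\notin H}X_v\Big)\overline{\alpha_\eta},\qquad\text{where}\quad\alpha_\xi:=\sum_x\prod_{v\in H}\xi_v(x^v)\bigotimes_{v\notin H}b_{x^v}.
\]
Split $x=(x',x'')$, where $x''$ collects the $x_j$ with $V_j\subset H$. The tensors $\bigotimes_{v\notin H}b_{x^v}$ depend only on $x'$, and are orthonormal for distinct $x'$. Hence
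\[
\|\alpha_\xi\|_2^2=\sum_{x'}\Big|\sum_{x''}\prod_{v\in H}\xi_v(x^v)\Big|^2\leq\sum_{x'}\prod_{v\in H}\|\xi_v(x',\cdot)\|_2^2\leq1.
\]
Here $\xi_v(x',\cdot)$ is $\xi_v$ with those of its arguments that occur in $x'$ fixed. The first inequality is \eqref{Efinner} with weights $1/2$, as each index in $x''$ is shared by at least two factors in $H$. The second is \eqref{Efinner} with weights $1$, as each index in $x'$ occurs in some factor in $H$. The same bound holds for $\alpha_\eta$, so $|\Phi|\leq1$.

Now put $t=2\min_{v\in H}\theta_v-1\in(0,1]$. If $t=1$, then $\theta\geq\chi_H$ and we are done. Otherwise define
\[
\theta'_v=\frac{\theta_v-t}{1-t}\in\Big[\frac12,1\Big]\quad(v\in H),\qquad\theta'_v=\min\Big(\frac12,\frac{\theta_v}{1-t}\Big)\quad(v\notin H).
\]
We claim that $\theta'$ is a fractional cover. This is clear at $V_j$ if two of its members have $\theta'_v\geq1/2$. If not, then $V_j$ has exactly one member in $H$, and $\theta'_v=\theta_v/(1-t)$ for the others. So $\sum_{V_j}\theta'_v=(\sum_{V_j}\theta_v-t)/(1-t)\geq1$.

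Fewer than $|H|$ coordinates of $\theta'$ exceed $1/2$, so the inequality holds for $\theta'$ by induction. Since $\theta\geq(1-t)\theta'+t\chi_H$, it holds for $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TC}]
As $r_v\geq1$, we may assume $\theta\in[0,1]^k$. Let $\psi=\sum_x\bigotimes_vb_{x^v}$, so that $Z=(\bigotimes_vA_v)\psi$ as a vector in $(\C^n)^{\otimes k}$. As in the two-factor arguments of \cite{K,EJM}, let $P_v$ be the orthogonal projection onto $(\ker A_v)^\perp$. Put $\psi'=(\bigotimes_vP_v)\psi$. Then $Z=(\bigotimes_vA_v)\psi'$, so
\[
ZZ^*\leq\|\psi'\|_2^2\bigotimes_vA_vA_v^*.
\]
Passing to the principal submatrix on the indices $(i,\dots,i)$, it remains to bound $\|\psi'\|_2^2$.

Each $A_v$ is injective on the range of $P_v$, so the $v$th flattening of $\psi'$ has rank $r_v$. Let $Q_v$ be the orthogonal projection onto its column space. Then $Q_vP_v=Q_v$, so $(\bigotimes_vQ_v)\psi=(\bigotimes_vQ_v)\psi'=\psi'$. By Proposition~\ref{Pfinner},
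\[
\|\psi'\|_2^2=\Phi(Q_1,\dots,Q_k)\leq\prod_vr_v^{\theta_v}.
\]

Conversely, suppose $s:=\sum_{v\in V_j}\theta_v<1$ for some $j$. Take $a_j=n$ and all other $a_i=1$. Let $A_v=\Id_n$ for $v\in V_j$, and $A_v=\one$ otherwise. The Schur product is $\Id_n$ and $d_Z=\one$, so the best coefficient is $1/n$. But $\prod_vr_v^{-\theta_v}=n^{-s}$, which exceeds any fixed multiple of $1/n$ for large $n$.
\end{proof}

\section{Extension to Hilbert spaces}\label{Shilbert}

The Hilbert space bounds in \cite{K,GMV} assume that the factors are Hilbert--Schmidt, and they are zero unless one factor has finite rank. Theorem~\ref{TA} needs neither restriction.

Let $X,Y$ be sets, and let $A,B$ be $X\times Y$ complex matrices with square-summable rows. Then $AA^*$, $BB^*$ and $Z=AB^T$ are well-defined $X\times X$ matrices. Define $\delta_k(Z)$ and $\Delta_r(Z)$ as suprema over finite subsets of $X$. An inequality between $X\times X$ matrices means that it holds on every finite principal submatrix.

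\begin{theorem}
Let $r\geq1$, and let $(\gamma,\delta)$ be either $(1/r,\,13\Delta_r(Z))$ or $(1/r^2,\,\delta_{r+1}(Z))$. There is $w\in\C^X$ such that
\[
\|w-d_Z\|_\infty\leq\delta\qquad\text{and}\qquad AA^*\circ BB^*\geq\gamma\,ww^*.
\]
If $A,B$ are bounded operators from $\ell^2(Y)$ to $\ell^2(X)$, then $w\in\ell^2(X)$ and the inequality holds between operators.
\end{theorem}

\begin{proof}
If $\delta=\infty$, take $w=0$. Otherwise, the set $W=\{w:\|w-d_Z\|_\infty\leq\delta\}$ is compact in the product topology. For finite $F\subset X$, let $W_F$ be the closed subset of $W$ on which the inequality holds on $F\times F$.

The rows of $A$ and $\overline B$ indexed by $F$ span a finite-dimensional subspace of $\ell^2(Y)$. Expressing them in an orthonormal basis of it gives finite matrices with the same $AA^*$, $BB^*$ and $AB^T$ on $F\times F$. So $W_F\neq\emptyset$ by Theorem~\ref{TA}; when $|F|\leq r$, use part (1), whose error term is then zero. The sets $W_F$ decrease as $F$ grows, so by compactness they have a common point.

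If $A,B$ are bounded, then so is $AA^*\circ BB^*$, being a compression of $AA^*\otimes BB^*$. The inequality then bounds the $\ell^2$ norms of the finite sections of $w$ uniformly, and it extends to $\ell^2(X)$ by density.
\end{proof}

\begin{example}
On $\ell^2(\mathbb N)$, let $z_{ii}=r/i^2$ and $z_{ij}=-1/(ij)$ for $i\neq j$. This operator is trace class, so it has factorizations $Z=AB^T$ with $A,B$ Hilbert--Schmidt. It has infinite rank, so the earlier bounds are zero for all of them. However, its finite principal submatrices are diagonal scalings of $(r+1)\Id_n-E_n$, so $\delta_{r+1}(Z)=0$. Hence every factorization satisfies $AA^*\circ BB^*\geq ww^*$ with $w=(1/i^2)_{i\geq1}$.
\end{example}

\appendix
\section{Other bilinear products}

The same method sharpens \cite[Theorem A]{GMV}. Each product considered there is a sum of products of the form
\[
M\star N:=\big(\tr(C_iMC_j^*N^T)\big)_{i,j=1}^n,\qquad C_1,\dots,C_n\in\C^{q\times p}.
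\]
Let $\mathcal U$ be the span of the $C_i$. For $A\in\C^{p\times a}$ and $B\in\C^{q\times a}$, put $Z=AB^T$ and $y=(\tr C_iZ)_{i=1}^n$. The bound in \cite{GMV} is $AA^*\star BB^*\geq\frac1s\,yy^*$, where $s=\min(\rk A,\rk B,\max_{U\in\mathcal U}\rk U)$.

\begin{prop}
Let $r\geq1$. If $UZ$ has at most $r$ nonzero eigenvalues for every $U\in\mathcal U$, then $AA^*\star BB^*\geq\frac1r\,yy^*$. If merely $\sigma_{r+1}(\lambda(UZ))=0$ for every $U\in\mathcal U$, then $AA^*\star BB^*\geq\frac1{r^2}\,yy^*$.
\end{prop}

\begin{proof}
For $U=\sum_iu_iC_i$ we have $u^Ty=\tr(UZ)$ and, as in Lemma~\ref{Lkey},
\[
u^T(AA^*\star BB^*)\overline u=\|B^TUA\|_F^2\geq\|\lambda(UZ)\|_2^2.
\]
Now apply the Cauchy--Schwarz inequality for the first claim. For the second, pad $\lambda(UZ)$ with zeros if necessary and apply Lemma~\ref{Lsingle} with $\varepsilon=0$.
\end{proof}

The first hypothesis always holds with $r=s$, so this contains the bound in \cite{GMV}.

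\begin{thebibliography}{99}

\bibitem{AZ} M.~Aigner and G.M.~Ziegler, \textit{Proofs from THE BOOK}, Springer; chapter ``A theorem of P\'olya on polynomials''.

\bibitem{AGM} A.~Atserias, M.~Grohe, and D.~Marx, Size bounds and query plans for relational joins, \textit{SIAM J.\ Comput.} 42 (2013), 1737--1767.

\bibitem{Bal} C.S.~Ballantine, Stabilization by a diagonal matrix, \textit{Proc.\ Amer.\ Math.\ Soc.} 25 (1970), 728--734.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \textit{Interpolation spaces: an introduction}, Springer, 1976.

\bibitem{BK} R.~Bhatia and F.~Kittaneh, Norm inequalities for partitioned operators and an application, \textit{Math.\ Ann.} 287 (1990), 719--726.

\bibitem{BDSS} G.~Blekherman, S.S.~Dey, K.~Shu, and S.~Sun, Hyperbolic relaxation of $k$-locally positive semidefinite matrices, \textit{SIAM J.\ Optim.} 32 (2022), 470--490.

\bibitem{EJM} E.~Evert, M.T.~Jury, and S.~McCullough, Completely positive matrix products, arXiv:2607.13251.

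\bibitem{F} M.~Fiedler, \"Uber eine Ungleichung f\"ur positiv definite Matrizen, \textit{Math.\ Nachr.} 23 (1961), 197--199.

\bibitem{Fin} H.~Finner, A generalization of H\"older's inequality and some probability inequalities, \textit{Ann.\ Probab.} 20 (1992), 1893--1901.

\bibitem{Fr} S.~Friedland, On inverse multiplicative eigenvalue problems for matrices, \textit{Linear Algebra Appl.} 12 (1975), 127--137.

\bibitem{GMV} D.~Guillot, J.~Mashreghi, and P.K.~Vishwakarma, Sharp lower bounds for generalized operator products, arXiv:2601.00409.

\bibitem{HKNV} A.~Hinrichs, D.~Krieg, E.~Novak, and J.~Vyb\'iral, Lower bounds for the error of quadrature formulas for Hilbert spaces, \textit{J.\ Complexity} 65 (2021), 101544.

\bibitem{HLXY} R.A.~Horn, S.~Luo, H.~Xu, and Z.~Yang, Positivity of a Hadamard product, arXiv:2604.19602.

\bibitem{K} A.~Khare, Sharp nonzero lower bounds for the Schur product theorem, \textit{Proc.\ Amer.\ Math.\ Soc.} 149 (2021), 5049--5063.

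\bibitem{Luo} M.-X.~Luo, Network configuration theory for all networks, arXiv:2107.05846.

\bibitem{LY} S.~Luo and Z.~Yang, A symmetric eigenvalue lower bound for Hadamard products, arXiv:2611.30893.

\bibitem{Mal} S.M.~Malamud, Inverse spectral problem for normal matrices and the Gauss--Lucas theorem, \textit{Trans.\ Amer.\ Math.\ Soc.} 357 (2005), 4043--4064.

\bibitem{N} E.~Novak, Intractability results for positive quadrature formulas and extremal problems for trigonometric polynomials, \textit{J.\ Complexity} 15 (1999), 299--316.

\bibitem{P} R.~Pereira, Differentiators and the geometry of polynomials, \textit{J.\ Math.\ Anal.\ Appl.} 285 (2003), 336--348.

\bibitem{R} M.-O.~Renou, Y.~Wang, S.~Boreiri, S.~Beigi, N.~Gisin, and N.~Brunner, Limits on correlations in networks for quantum and no-signaling resources, arXiv:1901.08287.

\bibitem{Schur} I.~Schur, Bemerkungen zur Theorie der beschr\"ankten Bilinearformen mit unendlich vielen Ver\"anderlichen, \textit{J.\ reine angew.\ Math.} 140 (1911), 1--28.

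\bibitem{Sun} H.~Sun, The capacity of conference key agreement over GHZ networks, arXiv:2611.32886.

\bibitem{V} J.~Vyb\'iral, A variant of Schur's product theorem and its applications, \textit{Adv.\ Math.} 368 (2020), 107140.

\end{thebibliography}
\end{document}
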